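\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[itemize]{leftmargin=*}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

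\begin{document}

\title{Heterotic solitons with prescribed dilaton and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Heterotic soliton system, that is, Heterotic supergravity with trivial gauge bundle at first order in the string slope $\kappa$, is flexible in high dimensions. Every compact configuration that satisfies the Maxwell equation, the Bianchi identity and a strict inequality in place of the Einstein equation is a Riemannian factor of an exact compact solution. As a consequence, the first Pontryagin class is the only stable obstruction to existence, and the dilaton is arbitrary. More precisely, for every $d$ there is a compact manifold $F_d$ such that, for every compact Riemannian $d$-manifold $B$ with $p_1(B)=0$ in real cohomology, every $\phi\in C^\infty(B)$ and every small $\kappa>0$, the product $B\times F_d$ carries a Heterotic soliton with dilaton $\phi$ whose projection to $B$ is a Riemannian submersion. We also disprove the conjecture of Moroianu, Murcia and Shahbazi that the moduli space is finite-dimensional around a soliton without automorphisms.
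\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The aim of this article is to prove a general existence theorem for compact Heterotic solitons. These were introduced by Moroianu, Murcia and Shahbazi \cite{MMS4,MMS} as the exact solutions of Heterotic supergravity \cite{BR} with trivial gauge bundle, truncated at first order in a parameter $\kappa>0$. The unknowns are a metric $g$, a closed one-form $\varphi$ and a three-form $H$. When $\varphi=\dd\phi$, the function $\phi$ is the \emph{dilaton}. The equations contain terms quadratic in the curvature of the metric connection with torsion $-H$. Since this connection is tied to the unknowns, the divergence of the Einstein equation imposes a further condition \cite[\S3.1]{MMS}, and the system appears to be overdetermined. The earlier work closest to ours is the following.

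\begin{itemize}
\item In dimension three, compact solitons that are Einstein, or that satisfy an additional Yang-Mills equation called the \emph{strong condition}, have constant dilaton. The non-flat Einstein ones are rigid \cite{MMS}.
\item The compact four-dimensional examples of \cite{MMS4} either have $\varphi=0$ or are of type $S^1\times S^3$, with $\varphi$ parallel and not exact.
\item Moroianu, Pino Carmona and Shahbazi study a variant of the system with an auxiliary connection. In dimension three they prove rigidity results when its torsion is parallel and non-zero \cite{MPS1}, and when its torsion vanishes and its curvature is harmonic \cite{MPS2}.
\item Non-constant dilatons are known for the related Hull-Strominger system. The compact solutions of Fu and Yau \cite{FY} use the Chern connection. The solutions of \cite{FIUV2} use a connection with skew torsion, but they are non-compact and involve a gauge field.
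\end{itemize}

\noindent
Two problems were raised in \cite{MMS}. The first, posed there in dimension three, is to construct a compact Heterotic soliton with non-constant dilaton. We know of no earlier compact solution of the system of \cite{MMS}, in any dimension, with $\varphi$ exact and non-zero. The second is the main conjecture of \cite[\S3.1]{MMS}, made in arbitrary dimension: near an \emph{irreducible} soliton, meaning one without automorphisms, the solutions should form a finite-dimensional manifold (modulo diffeomorphisms). We solve the first problem in all sufficiently large dimensions, and we disprove the conjecture.

\subsection{Main results and overview}

\begin{itemize}
\item In Section \ref{sec:system} we recall the system and define its \emph{subsolutions}. We allow both signs in the Bianchi identity, so the existence theorems do not depend on the convention for the sign of the torsion.

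\item In Section \ref{sec:bianchi} we show that the Bianchi identity can degenerate. On the product of a manifold $N$ with a suitable hyperbolic surface of area form $\omega$, the derivative of the three-form $2a\wedge\omega$ is cancelled by a term of the Pontryagin form, for \emph{every} one-form $a$ on $N$ of the right constant length. The direction of $a$ is then a free map into a sphere, and it enters the Einstein equation through its induced metric.

\item In Section \ref{sec:extension} we combine this with the Nash embedding theorem. Theorem \ref{thm:extension} states that every compact subsolution is a Riemannian factor of a compact Heterotic soliton with the same $\varphi$. The hypothesis is sharp up to the strictness of an inequality.

\item In Section \ref{sec:dilaton} we prove Theorem \ref{thm:dilaton}: a compact manifold $B$ carries a Heterotic soliton after multiplication by another compact manifold if and only if $p_1(B)=0$ in real cohomology. The second factor depends only on $\dim B$. For small $\kappa$, the metric and the dilaton on $B$ can be prescribed arbitrarily.

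\item In Section \ref{sec:moduli} we prove Theorem \ref{thm:moduli}, which gives an infinite-dimensional family of pairwise inequivalent irreducible solitons on a fixed compact manifold.
\end{itemize}

\noindent
The idea of removing a definite error term by an isometric embedding goes back to Nash \cite{Nash}, and the word subsolution is borrowed from convex integration \cite{DLS}. Tao \cite{Tao} used the Nash theorem to prove a universality result for potential well dynamics, also at the cost of adding dimensions. What is new here is that the three-form of the Heterotic system can supply the embedding map.

The dimensions we obtain are very large. We do not settle the three-dimensional problem, where the Bianchi identity is empty and our mechanism is absent. We do not impose the strong condition. Finally, our solitons have curvature of order $1/\kappa$, as do the three-dimensional ones of \cite{MMS}. The theorems therefore concern the truncated system as a system of differential equations; see \cite{MelMS} for the role of higher corrections at that scale.

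\section{The Heterotic soliton system}\label{sec:system}

\subsection{Preliminaries}

Unless stated otherwise, manifolds are smooth, compact, connected, oriented and without boundary. We follow the conventions of \cite{MMS}. Forms carry the determinant inner product. We identify vectors with one-forms, and a two-form $\beta$ with the endomorphism $v\mapsto v\lrcorner\beta$. For a form $\alpha$ we set $(\alpha\circ\alpha)(u,v)=\langle u\lrcorner\alpha,v\lrcorner\alpha\rangle$.

A \emph{configuration} is a triple $(g,\varphi,H)$ consisting of a Riemannian metric, a closed one-form and a three-form. Let $\mR$ be the curvature of the connection $\nabla^{g,H}_u=\nabla^g_u-\frac12u\lrcorner H$, with $\mR_{u,v}=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. In terms of an orthonormal frame $(e_j)$ we set:
\begin{gather}
(\mR\circ\mR)(u,v)=\sum_j\langle\mR_{u,e_j},\mR_{v,e_j}\rangle\,,\qquad |\mR|^2=\tfrac12\Tr(\mR\circ\mR)\,,\nonumber\\
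\langle\mR\wedge\mR\rangle(v_1,v_2,v_3,v_4)=2\big(\langle\mR_{v_1,v_2},\mR_{v_3,v_4}\rangle-\langle\mR_{v_1,v_3},\mR_{v_2,v_4}\rangle+\langle\mR_{v_1,v_4},\mR_{v_2,v_3}\rangle\big)\,.\label{eq:pont}
\end{gather}
By Chern-Weil theory, $\langle\mR\wedge\mR\rangle$ represents a non-zero multiple of the real first Pontryagin class. We fix once and for all a sign $\ep=\pm1$.

\begin{definition}
Let $\kappa>0$. A configuration is a \emph{Heterotic soliton} if the following four tensors vanish:
\begin{align*}
\cE&=\Ric^g+\nabla^g\varphi-\tfrac12H\circ H+\kappa\,\mR\circ\mR\,, & \cM&=\delta H+\varphi\lrcorner H\,,\\
\cD&=\delta\varphi+|\varphi|^2-|H|^2+\kappa|\mR|^2\,, & \cB&=\dd H+\ep\kappa\langle\mR\wedge\mR\rangle\,.
\end{align*}
\end{definition}

\noindent
These are the Einstein, Maxwell and dilaton equations and the Bianchi identity. For $\ep=1$ they form the system of \cite[Definition 3.1]{MMS}, with its first equation split into symmetric and skew-symmetric parts. Replacing $H$ by $-H$ shows that $\ep=-1$ amounts to using the connection with the opposite torsion. Both connections occur in the literature; see \cite{FIUV,dlOS}.

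It is convenient to trade $\cD$ for the function:
\begin{equation}\label{eq:S}
\cS:=\Tr\cE-2\cD=\mathrm{scal}_g-3\delta\varphi-2|\varphi|^2+\tfrac12|H|^2\,.
\end{equation}

\begin{definition}
A configuration is \emph{admissible} if $\cM=0$ and $\cB=0$. It is a \emph{subsolution} if, in addition, $\cE$ is negative definite everywhere.
\end{definition}

\noindent
Thus a soliton is an admissible configuration with $\cE=0$ and $\cS=0$. No condition on $\cD$ is imposed on a subsolution.

\begin{remark}\label{rem:scaling}
The substitution $(g,\varphi,H,\kappa)\mapsto(g/\kappa,\varphi,H/\kappa,1)$ preserves $\nabla^{g,H}$, the tensor $\cE$ and admissibility, and it multiplies $\cS$ by $\kappa$. We therefore set $\kappa=1$ except in Section \ref{sec:dilaton}.
\end{remark}

\begin{example}\label{ex:basic}
The following configurations, all with $\varphi=0$, are admissible.
\begin{enumerate}[leftmargin=*]
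\item A surface of constant curvature $-\beta$ has $\cE=\beta(\beta-1)g$ and $\cS=-2\beta$.
\item Consider $\SO(3)$ with $\lambda>0$, or the torus $T^3$ with $\lambda=0$, equipped with a bi-invariant metric for which $[X,X']=\lambda X\times X'$. Let $H=h\,\vol$ with $h$ constant. On left-invariant fields:
\[
\nabla^{g,H}_XX'=\mu\,X\times X'\,,\qquad\mR_{X,X'}=A\,X\wedge X'\,,\qquad\mu=\tfrac12(\lambda-h)\,,\quad A=\mu^2-\lambda\mu=\tfrac14(h^2-\lambda^2)\,.
\]
Since $\Ric^g=\frac12\lambda^2g$, we get $\cE=2A(A-1)g$ and $\cS=\frac12(3\lambda^2+h^2)$.
\end{enumerate}
\end{example}

\subsection{Extensions}

\begin{definition}
An \emph{extension} of a configuration $(g,\varphi,H)$ on $B$ is a configuration $(g+g_F,\varphi,H+\eta)$ on $B\times F$, where $(F,g_F)$ is a Riemannian manifold and $\eta=(\eta_p)_{p\in B}$ is a smooth family of three-forms on $F$. Its \emph{$n$-th power} is the extension on $B\times F^n$ given by the same $g_F$ and $\eta$ on each copy of $F$.
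\end{definition}

\noindent
An extension of an extension is an extension. We omit pull-backs by projections, and write $\cE_B$, $\cS_B$, and so on for the tensors of the configuration on $B$.

\begin{lemma}\label{lemma:ext}
Let $\cE_p$, $\cS_p$ and $\mR^p$ be the tensors of $(g_F,0,\eta_p)$, and let $(v_i)$ and $(X_j)$ be orthonormal frames of $B$ and $F$. Then $\cS=\cS_B+\cS_p$, and for $v\in T_pB$ and $X\in TF$:
\begin{gather*}
\cE(v,v)=\cE_B(v,v)+\tfrac34|\partial_v\eta|^2\,,\qquad\cE(v,X)=-\tfrac12\sum_j\langle X_j\lrcorner\partial_v\eta,\mR^p_{X,X_j}\rangle\,,\\
\cE(X,X)=\cE_p(X,X)+\tfrac14\sum_i|X\lrcorner\partial_{v_i}\eta|^2\,.
\end{gather*}
The differences $\cE-\cE_B$ and $\cS-\cS_B$ of the $n$-th power are the sums of those of the $n$ copies. If an extension is admissible, then so are its base and its powers. An extension with constant $\eta$ is admissible if both factors are.
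\end{lemma}

\begin{proof}
The connection preserves $TB$ and $TF$. On $TB$ it is the pull-back of $\nabla^{g,H}$. On $TF$ it is $\partial_v$ along $B$ and $\nabla^{g_F,\eta_p}$ along $\{p\}\times F$, so its curvature there is:
\begin{equation}\label{eq:Rext}
\mR_{v,v'}=0\,,\qquad\mR_{v,X}=-\tfrac12X\lrcorner\partial_v\eta\,,\qquad\mR_{X,X'}=\mR^p_{X,X'}\,.
\end{equation}
This gives the formulas. It also shows that $\cB-\cB_B$ vanishes on $\wedge^4TB$, while $\cM-\cM_B=\delta^{g_F}\eta_p$ vanishes on $\wedge^2TB$. In the $n$-th power, the curvatures of the different copies take values in mutually orthogonal bundles, so all four differences are additive. The remaining statements follow.
\end{proof}

\section{Degeneration of the Bianchi identity}\label{sec:bianchi}

In this section we construct admissible extensions that depend on an arbitrary map into a sphere.

\subsection{The basic Ansatz}

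Fix an integer $k\geq1$ and a parameter $s\in(0,1)$. Set $(\nu,x)=(1,s)$ and let $P$ be a point if $\ep=1$. Set $(\nu,x)=(3,s^2)$ and let $P$ be a flat two-torus if $\ep=-1$.

Let $N=N'\times P$ carry the product $(g_N,\varphi,H_N)$ of a configuration on $N'$ with $(g_P,0,0)$, and let $D=\nabla^{g_N,H_N}$. Let $a_1,\dots,a_k$ be one-forms on $N$ such that:
\begin{equation}\label{eq:a}
a_i\vert_{TP}=0\,,\qquad|a_i|^2=x\,,\qquad\delta a_i+\langle\varphi,a_i\rangle=0\,.
\end{equation}
They may depend on the point of $P$. We equip $N\times\Sigma_1\times\dots\times\Sigma_k$ with the product metric, the one-form $\varphi$ and a three-form $H$, where the $2\nu$-dimensional manifolds $\Sigma_i$ and $H$ are as follows.

\begin{itemize}
\item If $\ep=1$, then $\Sigma_i$ is any surface of constant curvature $s-1$, with area form $\omega_i$, and:
\[H=H_N+2\sum_ia_i\wedge\omega_i\,.\]
\item If $\ep=-1$, then $\Sigma_i$ is the flat torus $(\mathbb{C}/\mathbb{Z}^2)^3$. Let $\omega_{i1},\omega_{i2},\omega_{i3}$ be the area forms of its three factors and let $\psi_i=\mathrm{Re}(\dd z_1\wedge\dd z_2\wedge\dd z_3)$. Choose parallel one-forms $\zeta_1,\zeta_2,\zeta_3$ on $P$ with sum zero and $|\zeta_r|^2=s$, and set:
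\[H=H_N+2\sum_{i,r}(a_i+\zeta_r)\wedge\omega_{ir}+2b\sum_i\psi_i\,,\qquad b=\tfrac12\sqrt{1+s+s^2}\,.\]
\end{itemize}

\begin{proposition}\label{prop:ansatz}
This configuration satisfies $\cM=\cM_N$ and:
\begin{equation}\label{eq:bianchi}
\cB=\cB_N+\ep\nu\sum_i\dd a_i\wedge\dd a_i\,.
\end{equation}
The difference $\cS-\cS_N$ is a constant, polynomial in $s$ and $k$. The tensor $\cE$ is block diagonal, with blocks:
\begin{align}
\cE\vert_{TN}&=\cE_N-\gamma\,g_P+\nu\sum_i\big(\dd a_i\circ\dd a_i+2\,Da_i\circ Da_i+c\,a_i\otimes a_i\big)\,,\label{eq:EN}\\
\cE\vert_{T\Sigma_i}&=\Big(|Da_i|^2+2\nu\sum_{j\neq i}\langle a_i,a_j\rangle^2-\sigma\Big)g_{\Sigma_i}\,.\label{eq:ESigma}
\end{align}
Here $(Da\circ Da)(X,X')=\langle D_Xa,D_{X'}a\rangle$ has trace $|Da|^2$, and $c,\sigma,\gamma$ are polynomials in $s$ such that:
\[
\sigma=s-s^2\,,\quad\gamma=0\quad(\ep=1)\,;\qquad\qquad\sigma=\tfrac12s+O(s^2)\,,\quad\gamma=\tfrac32ks+O(s^2)\quad(\ep=-1)\,.
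\]
\end{proposition}

\noindent
The proof is a curvature computation, given in Appendix \ref{app}. The essential point is that \eqref{eq:bianchi} contains no term linear in $\dd a_i$.

\subsection{Extensions defined by a map into a sphere}

Let $K=\SO(3)^l$, where each factor carries the configuration of Example \ref{ex:basic}(2) with $\lambda=1$ and the same constant $\mu$. An orthonormal coframe $(\theta^j)$ adapted to the factors identifies the left-invariant one-forms on $K$ with $\R^m$, where $m=3l$. Let $L_1,\dots,L_k$ be the signed permutation matrices of size $m$, and put $w=k/m$. Then:
\begin{equation}\label{eq:design}
\sum_iL_iu\otimes L_iu'=w\,\langle u,u'\rangle\sum_j\theta^j\otimes\theta^j\,,\qquad u,u'\in\R^m\,.
\end{equation}
Consider a configuration on $B$ and a smooth map $u\colon B\times P\to\R^m$ with $|u|^2=x$. The one-forms $a_i=L_iu$ on $N=B\times K\times P$ satisfy \eqref{eq:a}. Hence the Ansatz defines an extension of $B$ with fibre $P\times K\times\Sigma$, where $\Sigma=\prod_i\Sigma_i$. We denote by $g_u$ the pull-back by $u$ of the Euclidean metric, and by $e_u$ its trace with respect to $g+g_P$.

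\begin{proposition}\label{prop:u}
There exist $s_0>0$ and smooth functions $\mu_s$, $e_s$ of $s\in[0,s_0]$, depending only on $m$, with the following properties. For $s\in(0,s_0]$, $\mu=\mu_s$ and every $u$, the extension above is admissible whenever its base is. The difference $\cS-\cS_B$ is a constant, independent of $u$ and bounded in $s$. Moreover:
\begin{equation}\label{eq:Eu}
\cE=\cE_B-\gamma\,g_P+3\nu k\,g_u+(e_u-e_s)(\nu w\,g_K+g_\Sigma)\,.
\end{equation}
The function $\tau_s:=3\nu k\,e_s-\gamma\dim P$ vanishes at $s=0$ and is positive on $(0,s_0]$. If $\ep=-1$, then $\gamma>0$ on $(0,s_0]$.
\end{proposition}

\begin{proof}
Let $v$ be tangent to $B\times P$, and let $X,X'$ be left-invariant on $K$. We have:
\[
D_va_i=v\lrcorner\dd a_i=L_i\partial_vu\,,\qquad D_Xa_i=\mu\,[X,a_i]\,,\qquad\dd a_i(X,X')=-a_i([X,X'])\,.
\]
Since $\langle u,\partial_vu\rangle=0$, Equation \eqref{eq:design} shows that every bilinear expression in $L_iu$ and $L_i\partial_vu$ vanishes after summation over $i$. It follows that:
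\[
\sum_ia_i\wedge\dd a_i=wx\sum_j\theta^j\wedge\dd\theta^j\,,
\]
which is $-3wx$ times the sum of the volume forms of the factors of $K$. This form is closed, so \eqref{eq:bianchi} gives admissibility. In the same way we obtain:
\[
\sum_i\dd a_i\circ\dd a_i=k\,g_u+w(e_u+2x)\,g_K\,,\qquad\sum_iDa_i\circ Da_i=k\,g_u+2w\mu^2x\,g_K\,,\qquad\sum_ia_i\otimes a_i=wx\,g_K\,,
\]
as well as $|Da_i|^2=e_u+2\mu^2x$ and $\sum_{j\neq i}\langle a_i,a_j\rangle^2=(w-1)x^2$. Proposition \ref{prop:ansatz} now gives:
\[
\cE=\cE_B-\gamma\,g_P+3\nu k\,g_u+f_1(\mu,e_u,s)\,g_K+f_2(\mu,e_u,s)\,g_\Sigma\,,
\]
where, with $A=\mu^2-\mu$:
\begin{align*}
f_1(\mu,e,s)&=2A(A-1)+\nu w\big(e+(2+4\mu^2+c)x\big)\,,\\
f_2(\mu,e,s)&=e+2\mu^2x+2\nu(w-1)x^2-\sigma\,.
\end{align*}
Both polynomials vanish at the origin, where their Jacobian with respect to $(\mu,e)$ is $\left(\begin{smallmatrix}2&\nu w\\0&1\end{smallmatrix}\right)$. The implicit function theorem gives a smooth solution $(\mu_s,e_s)=O(s)$ of $f_1=f_2=0$. Equation \eqref{eq:Eu} follows because $f_1$ and $f_2$ are affine in $e$.

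The equation $f_2=0$ yields $e_s=\sigma+O(s^2)$. Hence $\tau_s=3ks+O(s^2)$ if $\ep=1$, and $\tau_s=(\frac92-3)ks+O(s^2)$ if $\ep=-1$. We conclude by taking $s_0$ small.
\end{proof}

\noindent
The tensor $g_u$ can be prescribed freely. By the theorem of Nash \cite{Nash}, for every $d$ there is an integer $q=q(d)$ such that every smooth compact Riemannian $d$-manifold has a smooth isometric embedding into $\R^q$.

\begin{lemma}\label{lemma:nash}
Let $m\geq2q(\dim(B\times P))$. For every $x>0$, every Riemannian metric on $B\times P$ equals $g_u$ for some smooth $u\colon B\times P\to\R^m$ with $|u|^2=x$.
\end{lemma}

\begin{proof}
Compose a Nash embedding with the map:
\begin{equation}\label{eq:clifford}
\Pi\colon\R^q\to\mathbb{C}^q\subset\R^m\,,\qquad\Pi(t_1,\dots,t_q)=r\,(e^{\mathrm{i}t_1/r},\dots,e^{\mathrm{i}t_q/r})\,,\qquad r=\sqrt{x/q}\,.
\end{equation}
This is a Riemannian covering of a flat torus contained in the sphere of radius $\sqrt x$.
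\end{proof}

\section{From subsolutions to Heterotic solitons}\label{sec:extension}

In this section we extend an arbitrary subsolution to a soliton. We first make $\cS$ constant, then make $\Tr\cE$ constant, and finally remove $\cE$ and $\cS$.

\subsection{Subsolutions with constant $\cS$}

\begin{lemma}\label{lemma:S}
There are universal constants $c_0,C_0>0$ and a fixed Riemannian manifold $F$ with the following property. Consider a subsolution on $B$ with $\cE_B\leq-\beta g$, where $0<\beta\leq1$, and an integer $n\geq 1$ such that:
\[|\cS_B|\leq c_0\,n\,,\qquad|\dd\cS_B|^2\leq c_0\,\beta\,n\,.\]
Then there is an extension on $B\times F^n$ which is a subsolution with constant $\cS$, and which satisfies $|\cS|+|\Tr\cE|\leq|\Tr\cE_B|+C_0n$.
\end{lemma}

\begin{proof}
Take $\SO(3)$ with $\lambda=1$ and a flat $T^3$, with oriented left-invariant orthonormal coframes $(\theta^j)$ and $(\bar\theta^j)$ and volume forms $\vol$ and $\overline{\vol}$. Let $h$ and $t$ be functions on $B$ with $0<t<x$. We apply Proposition \ref{prop:ansatz} with $k=6$ to:
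\begin{gather*}
N=B\times\SO(3)\times T^3\times P\,,\qquad H_N=H_B+h\,\vol+\overline{\vol}\,,\\
a_{j,\pm}=\sqrt t\,\theta^j\pm\sqrt{x-t}\,\bar\theta^j\,,\qquad j=1,2,3\,.
\end{gather*}
Conditions \eqref{eq:a} hold and $\cM_N=0$. Equations \eqref{eq:pont} and \eqref{eq:Rext} give $\cB_N=(1-3\ep A(h))\,\dd h\wedge\vol$, where $A(h)=\frac14(h^2-1)$. The terms mixing the two coframes cancel in the sum over signs, so $\sum a_{j,\pm}\wedge\dd a_{j,\pm}=-6t\,\vol$. By \eqref{eq:bianchi}:
\[\cB=\big((1-3\ep A(h))\,\dd h-6\ep\nu\,\dd t\big)\wedge\vol\,.\]
We take $t=t(h)$ to be the polynomial defined by $t(2)=x/2$ and $6\ep\nu\,t'=1-3\ep A$. This gives a smooth family of three-forms $\eta_h$, for $h$ near $2$, on:
\[F=\SO(3)\times T^3\times P\times\Sigma_1\times\dots\times\Sigma_6\,.\]
Every function $h$ on $B$ with values near $2$ thus defines an admissible extension. By \eqref{eq:S} and Proposition \ref{prop:ansatz}, $\cS(g_F,0,\eta_h)-\frac12h^2$ is a constant independent of $h$.

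We claim that $\cE(g_F,0,\eta_2)$ is negative definite for small $s$. On $\SO(3)$ and $T^3$ we have $A=\frac34$ and $A=\frac14$ respectively, and $\mu=-\frac12$ on both. Thus \eqref{eq:EN} is the direct sum of $-\frac38g+O(s)$ on $\SO(3)\times T^3$ and $-\gamma g_P$ on $P$. Moreover $|Da_{j,\pm}|^2=x/2$, so the coefficient in \eqref{eq:ESigma} is $x/2-\sigma+O(s^2)$. This equals $-s/2+O(s^2)$ for both signs $\ep$, which proves the claim. We fix such an $s$.

Now take the $n$-th power of the extension defined by $h=\sqrt{4-2\cS_B/n}$. It has constant $\cS=n\,\cS(g_F,0,\eta_2)$. If $c_0$ is small, then so are $|h-2|$ and $|\dd h|\leq|\dd\cS_B|/n$. By Lemma \ref{lemma:ext}, there are universal constants $c_1,C_1,C_2>0$ such that every tangent vector $V=v+X_1+\dots+X_n$ satisfies:
\begin{align*}
\cE(V,V)&\leq-\beta|v|^2+\sum_{j=1}^n\big(C_1|\dd h|^2|v|^2+C_1|\dd h||v||X_j|-c_1|X_j|^2\big)\\
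&\leq-\big(\beta-C_2n|\dd h|^2\big)|v|^2-\frac{c_1}2\sum_{j=1}^n|X_j|^2\,.
\end{align*}
Since $n|\dd h|^2\leq c_0\beta$, this is negative definite when $c_0C_2<1$. The same lemma shows that each copy of $F$ changes $\Tr\cE$ by a universally bounded amount.
\end{proof}

\subsection{The extension theorem}

\begin{proposition}\label{prop:solve}
A subsolution on $B$ with constant $\cS$ has an extension which is a Heterotic soliton. The diffeomorphism type of the fibre can be chosen to depend only on $\dim B$ and on an upper bound $C$ for $|\cS_B|+|\Tr\cE_B|$.
\end{proposition}

\begin{proof}
We make three successive extensions. In each step, $B$ denotes the manifold reached so far. In the first two, $G:=-\cE_B$ is a Riemannian metric on $B$, and we use Proposition \ref{prop:u} with the least $m\in 3\mathbb{Z}$ allowed by Lemma \ref{lemma:nash}.

\emph{Step 1: making $\Tr\cE$ constant.} Take $s=s_0$ and an integer $n$ with $\Tr G\leq n\tau_{s_0}$ everywhere. By Lemma \ref{lemma:nash} there is a map $u$ with:
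\[3\nu k\,g_u=\frac1{2n}G+\frac\gamma2\,g_P\,.\]
Taking traces gives:
\[3\nu k\,e_u=\frac1{2n}\Tr G+\frac\gamma2\dim P\leq\frac12(\tau_{s}+\gamma\dim P)=\frac12\cdot3\nu k\,e_s\,,\]
so $e_u<e_s$. By \eqref{eq:Eu} and Lemma \ref{lemma:ext}, the $n$-th power of this extension has:
\[\cE=-\frac12G+\sum_{\text{copies}}\Big(-\frac\gamma2\,g_P+(e_u-e_s)(\nu w\,g_K+g_\Sigma)\Big)\,,\]
which is negative definite. The trace of $\nu w\,g_K+g_\Sigma$ is $\nu wm+2\nu k=3\nu k$. Hence, up to an additive constant, $\Tr\cE$ equals $-\frac12\Tr G+3\nu kn\,e_u$, and this is constant by the formula for $e_u$. The function $\cS$ remains constant.

\emph{Step 2: the Einstein equation.} Now $\Tr G$ is a positive constant. Take $n$ with $\Tr G\leq n\tau_{s_0}$. By continuity there is an $s\in(0,s_0]$ with $n\tau_s=\Tr G$. Choose $u$ with:
\[3\nu k\,g_u=\frac1nG+\gamma\,g_P\,.\]
Then $3\nu k\,e_u=\tau_s+\gamma\dim P$, that is, $e_u=e_s$. By \eqref{eq:Eu}, the $n$-th power of this extension is admissible, with $\cE=0$ and $\cS$ constant.

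\emph{Step 3: the dilaton equation.} By Example \ref{ex:basic}, a surface of curvature $-1$ has $\cE=0$ and $\cS=-2$. The group $\SO(3)$ with $h=\lambda$ has $\cE=0$ and $\cS=2\lambda^2$. Take a positive integer $j$ with $2j>\cS_B$. Multiply $B$ by $j$ such surfaces and by one $\SO(3)$ with $2\lambda^2=2j-\cS_B$. The result is admissible, with $\cE=0$ and $\cS=0$, so it is a Heterotic soliton.

In each step the integer $n$ or $j$ only has to exceed a bound determined by the current dimension and a bound for $|\cS_B|+|\Tr\cE_B|$. Once it is fixed, we have such data for the next step. Taking all surfaces of genus two gives the last assertion.
\end{proof}

\noindent
Every subsolution satisfies the hypotheses of Lemma \ref{lemma:S} for large $n$. Combining that lemma with Proposition \ref{prop:solve}, and using Lemma \ref{lemma:ext} for the converse, we obtain the main result of this section.

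\begin{theorem}\label{thm:extension}
Let $(g,\varphi,H)$ be a subsolution on a compact manifold $B$. Then there are a compact Riemannian manifold $(F,g_F)$ and a smooth family $\eta\colon B\to\Omega^3(F)$ such that $(g+g_F,\varphi,H+\eta)$ is a Heterotic soliton on $B\times F$. The manifold $F$ is a Riemannian product of flat tori, round copies of $\SO(3)$ and surfaces of constant negative curvature.

Conversely, a configuration that extends to a Heterotic soliton is admissible and satisfies $\cE\leq0$.
\end{theorem}

\section{Heterotic solitons with prescribed dilaton}\label{sec:dilaton}

In this section we restore the parameter $\kappa$ and construct subsolutions from an arbitrary metric and an arbitrary function.

\begin{lemma}\label{lemma:warp}
Let $(B,g)$ have dimension $d\geq1$ and let $\phi\in C^\infty(B)$. On the product $B'$ of $B$ with $4d$ surfaces of genus two there is a warped product metric $g'$ over $(B,g)$ such that $\Ric^{g'}+\nabla^{g'}\dd\phi<0$.
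\end{lemma}

\begin{proof}
Choose an immersion $(f_1,\dots,f_{2d})\colon B\to\R^{2d}$. Set $\rho_j=Lf_j$ and $\rho_{2d+j}=-Lf_j$, where $L$ is a constant. Let $g'=g+\sum_je^{2\rho_j}g_j$, where each $g_j$ has constant curvature $-\Lambda$. Since $\sum_j\rho_j=0$, the standard formulas for warped products give:
\[
\Ric^{g'}+\nabla^{g'}\dd\phi=\Ric^g+\nabla^g\dd\phi-4L^2\sum_{j=1}^{2d}\dd f_j\otimes\dd f_j+\sum_{j=1}^{4d}\Big(e^{2\rho_j}\big(\delta^g\dd\rho_j+\langle\dd\rho_j,\dd\phi\rangle\big)-\Lambda\Big)g_j\,.
\]
Take first $L$ and then $\Lambda$ sufficiently large.
\end{proof}

\begin{lemma}\label{lemma:H}
Let $(B,g)$ satisfy $p_1(B)=0$ in $H^4(B,\R)$ and let $\phi\in C^\infty(B)$. For every small $\kappa>0$ there is a smooth three-form $H$, with $\|H\|_{C^2}=O(\kappa)$, such that $(g,\dd\phi,H)$ is admissible.
\end{lemma}

\begin{proof}
The operator $\delta_\phi=\delta+\dd\phi\lrcorner$ is the adjoint of $\dd$ for the measure $e^{-\phi}\vol_g$. Let $\Gamma$ be the Green operator of $\Delta_\phi=\dd\delta_\phi+\delta_\phi\dd$, and fix $\alpha\in(0,1)$. Then $\delta_\phi\Gamma\colon C^{1,\alpha}\to C^{2,\alpha}$ is bounded, takes values in the kernel of $\delta_\phi$, and is a right inverse of $\dd$ on exact forms.

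The map $Q(H)=\langle\mR\wedge\mR\rangle$ is a polynomial in $H$ and $\nabla^gH$. It is therefore bounded and Lipschitz from the unit ball of $C^{2,\alpha}$ to $C^{1,\alpha}$. The form $Q(0)$ is exact by hypothesis, and $Q(H)-Q(0)$ is exact by the transgression formula.

For small $\kappa$, the map $H\mapsto-\ep\kappa\,\delta_\phi\Gamma Q(H)$ is a contraction of the closed unit ball. Its fixed point is $O(\kappa)$ and satisfies $\cM=0$ and $\cB=0$. It also solves the quasilinear system $\Delta_\phi H+\ep\kappa\,\delta_\phi Q(H)=0$, whose principal part differs from the Laplacian by $O(\kappa)$. Hence it is smooth by Schauder theory.
\end{proof}

\begin{theorem}\label{thm:dilaton}
For every $d\geq1$ there is a compact manifold $F_d$ such that the following conditions on a compact $d$-manifold $B$ are equivalent.
\begin{enumerate}[leftmargin=*]
\item $p_1(B)=0$ in $H^4(B,\R)$.
\item $B\times F$ carries a Heterotic soliton for some compact manifold $F$ and some $\kappa>0$.
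\item For every metric $g$ on $B$, every $\phi\in C^\infty(B)$ and all sufficiently small $\kappa>0$, there is a Heterotic soliton $(\tilde g,\dd\phi,\tilde H)$ on $B\times F_d$ such that the projection onto $(B,g)$ is a Riemannian submersion.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2). If (2) holds, the Bianchi identity gives $p_1(B\times F)=0$ in real cohomology. Restricting to $B\times\{\mathrm{pt}\}$ gives (1).

Assume (1), and let $(B',g')$ be given by Lemma \ref{lemma:warp}. Then $p_1(B')=0$ in real cohomology, so Lemma \ref{lemma:H} gives an admissible configuration $(g',\dd\phi,H)$ for small $\kappa$. It is a subsolution, since $\cE=\Ric^{g'}+\nabla^{g'}\dd\phi+O(\kappa)$. After the rescaling of Remark \ref{rem:scaling}, and with respect to the new metric $g'/\kappa$, we have:
\[
\cE\leq-\beta_0\kappa\,(g'/\kappa)\,,\qquad|\cS|+|\Tr\cE|=O(\kappa)\,,\qquad|\dd\cS|^2=O(\kappa^3)\,,
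\]
with $\beta_0>0$ independent of $\kappa$. For small $\kappa$, Lemma \ref{lemma:S} therefore applies with $n=1$. It gives a subsolution with constant $\cS$ and $|\cS|+|\Tr\cE|\leq1+C_0$.

Proposition \ref{prop:solve} extends this subsolution to a soliton, with a fibre whose diffeomorphism type depends only on $d$. Let $F_d$ be the product of all the factors added to $B$. Undoing the rescaling, we get a soliton with dilaton $\phi$ whose metric is the product of $g'$ with another metric. This proves (3).
\end{proof}

\noindent
Taking $B=S^1$, multiplying by flat tori and rescaling gives the following consequence.

\begin{corollary}
For every $\kappa>0$ and in every sufficiently large dimension, there are compact Heterotic solitons $(g,\dd\phi,H)$ with non-constant dilaton $\phi$. The oscillation of $\phi$ can be arbitrarily large on a fixed manifold.
\end{corollary}

\section{Infinite-dimensional moduli of Heterotic solitons}\label{sec:moduli}

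In this section we take $\ep=1$, as in \cite{MMS}. Let $\mathfrak{M}(M)$ be the set of Heterotic solitons on $M$ modulo diffeomorphisms, with the quotient of the $C^\infty$ topology. We use the freedom in the choice of an isometric immersion to produce deformations, and a flat twist to remove all automorphisms.

\begin{theorem}\label{thm:moduli}
There are a compact manifold $M$, an infinite-dimensional Fr\'echet space $\mathcal{V}$ and a continuous family $(g,0,H_\chi)_{\chi\in\mathcal{V}}$ of Heterotic solitons on $M$ that have no non-trivial automorphisms and are pairwise inequivalent under diffeomorphisms. In particular, no neighbourhood in $\mathfrak{M}(M)$ of any of these irreducible solitons embeds in a finite-dimensional manifold.
\end{theorem}

\begin{proof}
\emph{The family.} Let $q=q(2)$, fix $m=3l\geq2q+2$, and use the notation of Proposition \ref{prop:u}. Choose $s\in(0,s_0]$ with $\tau_s<\frac12$, and $\beta\in(0,1)$ with $2\beta(1-\beta)=\tau_s$. Let $B$ be a surface of curvature $-\beta$ and genus at least $2l+4$. By Example \ref{ex:basic}, it is a subsolution with constant $\cS$, and $G=-\cE_B$ has trace $\tau_s$.

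Let $(f_1,\dots,f_q)$ be an isometric embedding of $(B,G/3k)$ into $\R^q$. We may assume that $f_1$ is non-constant and vanishes at a point $p_0$. Put $I=f_1(B)$ and $\mathcal{V}=\{\chi\in C^\infty(I):\chi(0)=0\}$. For $\chi\in\mathcal{V}$ define:
\[
c_\chi(t)=\int_0^te^{\mathrm{i}\chi(t')}\,\dd t'\,,\qquad f_\chi=(c_\chi\circ f_1,f_2,\dots,f_q)\colon B\to\R^{q+1}\,,\qquad u_\chi=\Pi\circ f_\chi\,,
\]
where $\Pi$ is the map \eqref{eq:clifford} with $q+1$ in place of $q$. The curve $c_\chi$ has unit speed, so $3k\,g_{u_\chi}=G$ for every $\chi$. Steps 2 and 3 of Proposition \ref{prop:solve}, with $n=1$, now give solitons $(g,0,H_\chi)$ on $B\times K'\times Y$. Here $K'=K\times\SO(3)$, the manifold $Y$ is a product of surfaces of constant negative curvature, and $g$ does not depend on $\chi$.

Only the curvatures of the surfaces have been prescribed. A generic hyperbolic surface of genus at least three has no non-trivial isometry. We choose $B$ and the factors of $Y$ with this property and with pairwise distinct genera.

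\emph{The twist.} The group $\mathbb{G}=K'\times\SO(3)\cong\SO(3)^{l+2}$ acts on $K'$ by left translations and by right translations of the last factor. This action preserves $g$ and every $H_\chi$. The group $\pi_1(B)$ surjects onto a free group of rank $2l+4$, and $\SO(3)$ has a dense subgroup with two generators. Hence there is a homomorphism $\pi_1(B)\to\mathbb{G}$ with dense image. If $\widetilde B$ is the universal cover of $B$, the solitons lift to $\widetilde B\times K'\times Y$ and descend to the compact manifold:
\[M=(\widetilde B\times K')/\pi_1(B)\times Y\,,\]
which is a flat bundle over $B\times Y$ with fibre $K'$.

\emph{Equivalences.} Let $\Phi$ be an isometry of $(M,g)$ with $\Phi^*H_\chi=H_{\chi'}$. We show that $\Phi=\mathrm{id}$ and $\chi=\chi'$.

The vertical and horizontal distributions are the sums of the positive and of the negative eigenspaces of the Ricci tensor. So $\Phi$ preserves both and induces an isometry of $B\times Y$. By uniqueness of the local de Rham decomposition, this isometry permutes the foliations given by the surface factors. By our choice of surfaces, it is the identity.

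Thus $\Phi$ is a parallel automorphism of the flat bundle. It is given by a diffeomorphism of $K'$ that commutes with the holonomy, and therefore with $\mathbb{G}$. Since it commutes with left translations, it is the right translation by some $(k_0,k_1)\in K\times\SO(3)$. Since it commutes with the right translations of the last factor, $k_1$ is central, so $k_1=1$.

Comparing the coefficients of $\omega_i$ in $\Phi^*H_\chi=H_{\chi'}$ gives:
\[\mathrm{Ad}(k_0^{-1})^*L_iu_\chi=L_iu_{\chi'}\,,\qquad i=1,\dots,k\,.\]
At $p_0$ we have $u_\chi=u_{\chi'}$, and the vectors $L_iu_\chi(p_0)$ span $\R^m$ by \eqref{eq:design}. Hence $\mathrm{Ad}(k_0)$ is trivial, so $k_0=1$ and $\Phi=\mathrm{id}$. It follows that $u_\chi=u_{\chi'}$ everywhere. The maps $f_\chi$ and $f_{\chi'}$ are then lifts of the same map through the covering $\Pi$, and they agree at $p_0$, so they coincide. This gives $c_\chi=c_{\chi'}$ on $I$, and therefore $\chi=\chi'$.

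We have obtained a continuous injection $\mathcal{V}\to\mathfrak{M}(M)$. Every neighbourhood of a point of its image contains injective continuous images of balls of all dimensions. The last assertion follows from invariance of domain.
\end{proof}

\appendix

\section{Curvature of the basic Ansatz}\label{app}

We prove Proposition \ref{prop:ansatz} for both signs at once. Index the two-dimensional factors by $\alpha$. If $\ep=1$, then $\alpha=i$ and $a_\alpha=a_i$, and we set $b=0$. If $\ep=-1$, then $\alpha=(i,r)$ and $a_\alpha=a_i+\zeta_r$, and $\alpha',\alpha''$ denote the other two factors of $\Sigma_i$. Let $E_\alpha$ be the tangent plane of the factor $\alpha$, let $K_0$ be its curvature, and let $J=\sum_\alpha\omega_\alpha$. We use the constants:
\[\xi=|a_\alpha|^2\,,\qquad y=\langle a_\alpha,a_{\alpha'}\rangle\,,\qquad z=2b^2\,.\]
For $\ep=1$ we have $K_0=s-1$ and $\xi=s$; we set $y=z=0$ and omit all terms involving $\alpha'$ or $\alpha''$. For $\ep=-1$ we have $K_0=0$, $\xi=s+s^2$, $y=s^2-s/2$ and $z=(1+\xi)/2$. In both cases:
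\begin{equation}\label{eq:resonance}
\xi-K_0-2z=\ep\,.
\end{equation}

Write $\nabla^{g,H}=\nabla^0+\Theta$, where $\nabla^0$ is the product of $D$ with the Levi-Civita connections of the $\Sigma_i$. Put $\psi_Y=Y\lrcorner\sum_i\psi_i$. For $X\in TN$ and $Y\in E_\alpha$:
\[\Theta_X=-\sum_\alpha a_\alpha(X)\,\omega_\alpha\,,\qquad\Theta_Y=a_\alpha\wedge JY-b\,\psi_Y\,.\]

\begin{lemma}\label{lemma:curv}
Let $X,X'\in TN$. Let $Y\in E_\alpha$, $Z\in E_{\alpha'}$ and $U\in E_\beta$ be unit vectors, where $\alpha$ and $\beta$ belong to different $\Sigma_i$. Set $W=\psi_YZ$, a unit vector of $E_{\alpha''}$. Then:
\begin{align*}
\mR_{X,X'}&=\mR^D_{X,X'}-\sum_\alpha\dd a_\alpha(X,X')\,\omega_\alpha\,,\\
\mR_{X,Y}&=D_Xa_\alpha\wedge JY+a_\alpha(X)\,a_\alpha\wedge Y-b\,(a_{\alpha'}+a_{\alpha''})(X)\,\psi_{JY}\,,\\
\mR_{Y,JY}&=(\xi-K_0)\,\omega_\alpha-z\,(\omega_{\alpha'}+\omega_{\alpha''})\,,\\
\mR_{Y,Z}&=(y+b^2)\,JY\wedge JZ+b^2\,Y\wedge Z+b\,(a_\alpha+a_{\alpha'})\wedge JW\,,\\
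\mR_{Y,U}&=\langle a_\alpha,a_\beta\rangle\,JY\wedge JU\,.
\end{align*}
\end{lemma}

\begin{proof}
We have $\mR_{u,v}=\mR^0_{u,v}+(\dd^{\nabla^0}\Theta)_{u,v}+[\Theta_u,\Theta_v]$, with $\mR^0_{Y,JY}=-K_0\omega_\alpha$. The forms $\omega_\alpha$ and $\psi_i$ are $\nabla^0$-parallel, so $\dd^{\nabla^0}\Theta$ contributes exactly the terms containing $\dd a_\alpha$ and $Da_\alpha$.

The commutators are computed from the identity $[\omega,u\wedge v]=\omega(u)\wedge v+u\wedge\omega(v)$, valid for any two-form $\omega$, and from:
\[
\psi_Y=Z\wedge W-JZ\wedge JW\,,\qquad\psi_{JY}=-Z\wedge JW-JZ\wedge W\,,\qquad\psi_Z=W\wedge Y-JW\wedge JY\,.
\]
Those without $\psi$ are:
\[
[\omega_\alpha,a_\alpha\wedge JY]=-a_\alpha\wedge Y\,,\quad[a_\alpha\wedge JY,-a_\alpha\wedge Y]=\xi\,\omega_\alpha\,,\quad[a_\alpha\wedge JY,a_\beta\wedge JU]=\langle a_\alpha,a_\beta\rangle JY\wedge JU\,,
\]
and the last one also holds with $(\alpha',Z)$ in place of $(\beta,U)$. The remaining non-zero ones are:
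\begin{gather*}
[\omega_{\alpha'},\psi_Y]=[\omega_{\alpha''},\psi_Y]=-\psi_{JY}\,,\quad[\psi_Y,\psi_{JY}]=-2(\omega_{\alpha'}+\omega_{\alpha''})\,,\quad[\psi_Y,\psi_Z]=Y\wedge Z+JY\wedge JZ\,,\\
[\psi_Y,a_{\alpha'}\wedge JZ]=-a_{\alpha'}\wedge JW\,,\qquad[a_\alpha\wedge JY,\psi_Z]=-a_\alpha\wedge JW\,.
\end{gather*}
Adding up the terms gives the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ansatz}]
We have $\cM=\cM_N+2\sum_\alpha(\delta a_\alpha+\langle\varphi,a_\alpha\rangle)\,\omega_\alpha=\cM_N$. The scalar curvature and $|H|^2$ differ from those of $N$ by constants, polynomial in $s$ and $k$. This gives the assertion on $\cS$.

The configuration is locally homogeneous along each $\Sigma_i$. It is also locally invariant under the rotations of $\Sigma_i$ about any point if $\ep=1$, and under the diagonal torus of $\mathrm{SU}(3)$ acting about any point of $\Sigma_i$ if $\ep=-1$. The product of these groups fixes $TN$, and the planes $E_\alpha$ are pairwise inequivalent non-trivial irreducible representations of it. Hence $\cE$ is block diagonal and is a multiple of the metric on each $E_\alpha$.

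\emph{The Bianchi identity.} We have $\langle\mR\wedge\mR\rangle=\langle\mR^D\wedge\mR^D\rangle+\dd\,\mathrm{cs}$, where the transgression form $\mathrm{cs}$ from $\nabla^0$ to $\nabla^0+\Theta$ has the same local symmetries. It is therefore the sum of a three-form on $N$, of terms $\vartheta_\alpha\wedge\omega_\alpha$ with $\vartheta_\alpha\in\Omega^1(N)$ and, if $\ep=-1$, of a translation-invariant three-form along each $\Sigma_i$. The latter is given by $2\langle\Theta_{Y_1},[\Theta_{Y_2},\Theta_{Y_3}]\rangle$. Its coefficients depend only on the constants $\xi$, $y$ and $b$, so it is closed.

Thus $\langle\mR\wedge\mR\rangle$, like $\dd H$, has components only in $\wedge^4N$ and in the spaces $\wedge^2N\wedge\omega_\alpha$. We read them off from \eqref{eq:pont} and Lemma \ref{lemma:curv}. Since $|a_\alpha|$ is constant and $\psi_Y\perp\psi_{JY}$, we have $\langle\mR_{X,Y},\mR_{X',JY}\rangle=0$. Moreover $\dd a_\alpha=\dd a_i$ for every factor $\alpha$ of $\Sigma_i$. Hence:
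\[
\langle\mR\wedge\mR\rangle=\langle\mR^D\wedge\mR^D\rangle+\nu\sum_i\dd a_i\wedge\dd a_i-2(\xi-K_0-2z)\sum_\alpha\dd a_\alpha\wedge\omega_\alpha\,.
\]
On the other hand, $\dd H=\dd H_N+2\sum_\alpha\dd a_\alpha\wedge\omega_\alpha$. By \eqref{eq:resonance} the terms linear in $\dd a_\alpha$ cancel in $\cB$, which proves \eqref{eq:bianchi}.

\emph{The Einstein equation.} On $TN$ we have $H\circ H=H_N\circ H_N+4\sum_\alpha a_\alpha^{\otimes2}$. The three terms of $\mR_{X,Y}$ lie in mutually orthogonal subspaces, and $|\psi_{JY}|^2=2$. Therefore:
\[
\cE\vert_{TN}=\cE_N+\sum_\alpha\Big(\dd a_\alpha\circ\dd a_\alpha+2\,Da_\alpha\circ Da_\alpha-2(1-\xi)\,a_\alpha^{\otimes2}+2z\,(a_{\alpha'}+a_{\alpha''})^{\otimes2}\Big)\,.
\]
For $\ep=1$ this is \eqref{eq:EN} with $c=-2(1-s)$ and $\gamma=0$. For $\ep=-1$ we use $a_{\alpha'}+a_{\alpha''}=2a_i-\zeta_r$, together with $\sum_r\zeta_r=0$ and $\sum_r\zeta_r^{\otimes2}=\frac32s\,g_P$. This gives \eqref{eq:EN} with $c=2+6\xi$ and $\gamma=\frac32ks(1-3\xi)$.

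For a unit vector $Y\in E_\alpha\subset T\Sigma_i$ we have $\Ric^g(Y,Y)=K_0$ and $\frac12(H\circ H)(Y,Y)=2\xi+2z$. The last four formulas of Lemma \ref{lemma:curv} contribute to $(\mR\circ\mR)(Y,Y)$, in order:
\[
|Da_i|^2+\xi^2+2z(\xi+y)\,,\quad(\xi-K_0)^2+2z^2\,,\quad4y^2+4yz+2z^2+4z(\xi+y)\,,\quad2\sum_\beta\langle a_\alpha,a_\beta\rangle^2\,,
\]
where $\beta$ runs over the factors of the $\Sigma_j$ with $j\neq i$. For $\ep=1$, the constant terms of $\cE(Y,Y)$ add up to $(s-1)-2s+s^2+1$. This gives \eqref{eq:ESigma} with $\sigma=s-s^2$. For $\ep=-1$, the last contribution equals $6\sum_{j\neq i}\langle a_i,a_j\rangle^2+3(k-1)s^2$. Substituting $z=(1+\xi)/2$, we obtain \eqref{eq:ESigma} with:
\[
\sigma=-2\xi(1+3\xi)-4y^2-5y(1+\xi)-3(k-1)s^2=\tfrac12s+O(s^2)\,.\qedhere
\]
\end{proof}

\end{document}
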